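\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dn}[1]{\left\lfloor #1 \right\rfloor_{2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for Adaptive Prefix Coding\\ over Any Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Gagie and Nekrich showed that an adaptive prefix coder can spend $O(1)$
  worst-case time per character and still store a string in
  $(H+1)m+O(n\log^{5/2}m)$ bits, where $m$ is the string's length, $H$ is
  its empirical entropy and $n$ is the size of the alphabet. Even for slower
  coders, the best known lower-order term was $O(n\log m)$. In this paper we
  show that, for $n\le m$, the optimal bound is
  \[(H+1)m+n\log\min\{n,\log(2m/n)\}\pm O(n)\,.\]
  We attain it with $O(1)$ worst-case encoding and decoding time per
  character, without knowing $m$ in advance, and our lower bound holds for
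  coders of any running time. Consequently, $(H+1)m+o(m)$ bits suffice if
  and only if $n=o(m)$. More generally, for all $n$ and $m$, our bound for
  strings with at most $k$ distinct characters is optimal to within $O(k)$
  bits.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An adaptive prefix coder reads a string $s=s[1..m]$, over an alphabet of size
$n\ge2$, from left to right. Before reading $s[i]$ it chooses a binary prefix
code for the alphabet, as a deterministic function of $s[1..i-1]$, and it
then writes the codeword of $s[i]$. The decoder makes the same choices, so it
can recover each character as soon as that character's codeword has arrived.
The length of the encoding is usually measured against the empirical entropy
$H=\sum_a (c_a/m)\log(m/c_a)$, where $c_a$ is the frequency of $a$ in $s$ and
$\log$ means $\log_2$.

The classical coders of Faller~\cite{Fal73}, Gallager~\cite{Gal78},
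Knuth~\cite{Knu85} and Vitter~\cite{Vit87} maintain a Huffman code. The best
guarantee among them is Vitter's, about one bit per character more than
static Huffman coding, which can itself use almost $H+1$ bits per character.
Gagie~\cite{Gag07} maintained a Shannon code~\cite{Sha48} instead and
obtained $(H+1)m+O(n\log m)$ bits. All of these coders work through codewords
one bit at a time. Karpinski and Nekrich~\cite{KN09} reduced the encoding
time to $O(1)$ amortized per character, with $(H+1)m+O(n\log^2m)$ bits. Gagie
and Nekrich~\cite{GN09} then achieved $O(1)$ worst-case time for both
encoding and decoding, with $(H+1)m+O(n\log^{5/2}m)$ bits, and proved that
$(H+1)m-o(m)$ bits are necessary. Their coder is therefore optimal to first
order when $n=o(m/\log^{5/2}m)$. Later work has given simpler coders and
alphabetic coders, either for $n=o(m^{1/2}/\log m)$~\cite{Gag22,GagA} or with
$H+O(1)$ bits per character~\cite{GILMN18}. As far as we know, neither the
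term $O(n\log^{5/2}m)$ for constant worst-case time nor the term $O(n\log m)$
for unrestricted time has been improved.

One might expect the right lower-order term to be $\Theta(n\log(m/n))$. For
$n\le m/2$ that is the cost of learning the frequencies when fractional
codeword lengths are allowed (see~\cite{SW12}), so no analysis can do better
if it estimates probabilities and then charges a full bit per character for
rounding. We show, however, that an adversary cannot make a good coder pay
both costs in full. For $1\le k\le\min\{n,m\}$, let
\[
  \rho(k)=k\log\frac nk+k\log\min\left\{k,\ \log\frac{2m}{k}\right\}.
\]
We give a single coder, which is told neither $m$ nor $k$, that stores every
string with $k$ distinct characters in at most
\[(H+1)m+\rho(k)+O(k)\]
bits and spends $O(1)$ worst-case time to encode or decode a character. We
also prove that every adaptive prefix coder uses at least
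$(H+1)m+\rho(k)-10k$ bits on some string with at most $k$ distinct
characters. For $n\le m$ the optimal lower-order term is thus
$n\log\log(2m/n)\pm O(n)$ until $m$ reaches about $2^n$, and $n\log n\pm O(n)$
from then on. In particular, it is bounded for a fixed alphabet, it is $o(m)$
exactly when $n=o(m)$, and it cannot be reduced to $O(n)$. We have not tried
to optimize the constants in the linear terms.

We work on a unit-cost RAM with $w$-bit words, where $m,n<2^w$, and allow
multiplication in the encoder as well as in the decoder. The most significant
bit of a word can then be found in $O(1)$ time~\cite{FW93}. As
in~\cite{GN09}, a word can be read or written in $O(1)$ time and the decoder
may look at the next $O(w)$ bits of its input, padded with zeros if
necessary; its answer depends only on the current codeword. The coder uses
$O(nw)$ words, which for $w=\Theta(\log m)$ matches the decoder
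of~\cite{GN09}. It needs $O(n)+w^{O(1)}$ time for an initialization that does
not depend on $s$.

The coder of~\cite{GN09} gains its speed by using an out-of-date code. We
cannot afford that delay, so in Sections~\ref{sec:canonical}
and~\ref{sec:data} we show how to change a codeword's length immediately, in
$O(1)$ time, even when Kraft's inequality is tight. In
Section~\ref{sec:algorithm} we describe our coder, which keeps three
assignments of codeword lengths and uses the first one that satisfies Kraft's
inequality. In Section~\ref{sec:length} we bound the length of its output,
and in Section~\ref{sec:lower} we prove the matching lower bound.

\section{Canonical codes}\label{sec:canonical}

Let $B=w+2$; this will bound the lengths in our data structures. We identify
a binary string of length $\ell$ with the interval, of width $2^{-\ell}$, of
numbers in $[0,1)$ whose binary expansions begin with it. A set of strings is
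a prefix code exactly when its intervals are disjoint. For a vector
$U=(U_0,\dots,U_B)$ of non-negative integers, extended with zeros, let
\[
  P_\ell(U)=\sum_{j<\ell}U_j2^{-j}
  \qquad\mbox{and}\qquad P(U)=\sum_jU_j2^{-j}\,.
\]
There is a prefix code with $U_\ell$ codewords of each length $\ell$ if and
only if Kraft's inequality $P(U)\le1$ holds. In the \emph{canonical}
code~\cite{SK64} for $U$, the codeword with length $\ell$ and number $c$,
where $0\le c<U_\ell$, is the one whose interval starts at
$P_\ell(U)+c2^{-\ell}$.

To encode, it is enough to know $P_\ell(U)$. To decode, we read the next $B$
bits as a fraction $x$ and \emph{locate} it, that is, we find the $\ell$ with
$P_\ell(U)\le x<P_{\ell+1}(U)$. The codeword's number is then
$\lfloor2^\ell(x-P_\ell(U))\rfloor$.

Changing one entry of $U$ can move nearly all the codewords. We will get
around this by using two canonical codes that grow from opposite ends of the
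unit interval.

\begin{lemma}\label{lem:two}
  Suppose $P(A)+P(V)\le1$. Then the canonical codewords for $V$, together
  with the bitwise complements of the canonical codewords for $A$, form a
  prefix code. If $x$ begins with one of these codewords, then that codeword
  is of the first kind if and only if $x<P(V)$.
\end{lemma}

\begin{proof}
  Complementing a string reflects its interval about $1/2$. The intervals of
  the first kind therefore partition $[0,P(V))$, and those of the second kind
  partition $[1-P(A),1)$. \qed
\end{proof}

\section{Data structures}\label{sec:data}

Our vector $A$ will change rarely and our vector $V$ will have small entries.
Splitting numbers into a periodically rebuilt part and a small packed part is
a standard technique for partial sums~\cite{Die89,RRR01}. For $A$ we use
fusion trees, as Gagie and Nekrich did.

\begin{lemma}[Fredman and Willard~\cite{FW93}; see also~\cite{GN09}]
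  \label{lem:fusion}
  A set of $O(w)$ integers of $O(w)$ bits can be preprocessed in $w^{O(1)}$
  worst-case time into $O(w)$ words, so that predecessor queries take $O(1)$
  worst-case time.
\end{lemma}

For $V$ we use the fact that, once the total $P(V)$ is known, a query needs
the values of only a few consecutive entries.

\begin{lemma}\label{lem:small}
  Let $2\le h=O(\log w)$. We can store a vector $V=(V_0,\dots,V_B)$ of
  integers in $[0,2^{h-1})$ in $O(\log w)$ words, so that each of the
  following takes $O(1)$ worst-case time: reading or setting an entry;
  computing $P(V)$ or any $P_\ell(V)$; and, when $P(V)\le1$, locating a
  $B$-bit fraction $x<P(V)$.
\end{lemma}

\begin{proof}
  Write $P=P(V)$ and $P_\ell=P_\ell(V)$. We store $P$, a bitmap marking the
  non-zero entries, and the entries themselves, packed into $2h$ bits each.
  All three are easily updated in $O(1)$ time. Since the entries are small,
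  \begin{equation}\label{eq:tail}
    0\le P-P_\ell<2^{h-\ell}\qquad\mbox{for all }\ell\ge0\,.
  \end{equation}

  The \emph{window} at $\ell$ is the integer
  $Z=\sum_{j<h}V_{\ell+j}2^{2hj}$. It has $2h^2=O(w)$ bits, so we can extract
  it in $O(1)$ time. With $f=2h+1$ we have
  $2^{h-1}Z=\sum_{j<h}(V_{\ell+j}2^{h-1-j})2^{fj}$. We multiply this by
  $\sum_{j<h}2^{fj}$ and view the product as a sequence of $f$-bit fields.
  No field receives a value as large as $2^{2h}$, so there are no carries,
  and for $0\le r<h$ field $r$ contains
  \[
    \sigma_r=\sum_{j\le r}V_{\ell+j}2^{h-1-j}
            =2^{\ell+h-1}(P_{\ell+r+1}-P_\ell)\,.
  \]
  Thus we can compute $P-2^{1-\ell-h}\sigma_{h-1}=P_\ell+(P-P_{\ell+h})$.
  By~\eqref{eq:tail}, rounding this down to a multiple of $2^{-\ell}$ gives
  $P_\ell$.

  To locate $x$, we find the integer $z\in[0,B]$ with
  $2^{-z-1}<P-x\le2^{-z}$ and compute $P_{z+1}$. The answer $\ell$ satisfies
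  $V_\ell>0$ and $P-P_{\ell+1}<P-x\le P-P_\ell$. If $x<P_{z+1}$, then
  $\ell\le z$, and $P-P_{\ell+1}<2^{-z}$ implies $V_j=0$ for $\ell<j\le z$.
  In this case $\ell$ is the largest index up to $z$ that is marked in the
  bitmap.

  Otherwise $\ell>z$, and $P-P_\ell>2^{-z-1}$ implies $\ell\le z+h$
  by~\eqref{eq:tail}. We compute the $\sigma_r$ for the window at $z+1$ and
  set $y=\lfloor2^{z+h}(x-P_{z+1})\rfloor$, so $y<\sigma_{h-1}<2^{2h}$. Then
  $\ell=z+1+r$ for the least $r$ with $\sigma_r>y$. We copy $2^{2h}+y$ into
  $h$ fields with one multiplication and subtract the $\sigma_r$ in parallel.
  The top bit of field $r$ survives if and only if $\sigma_r\le y$. As the
  $\sigma_r$ are non-decreasing, the most significant surviving top bit, or
  the absence of one, determines $r$. \qed
\end{proof}

\begin{lemma}\label{lem:dynamic}
  We can maintain an initially empty set of items from $\{0,\dots,n\}$, each
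  with a length in $\{0,\dots,B\}$, so that inserting an item, changing an
  item's length and testing Kraft's inequality each take $O(1)$ worst-case
  time. Whenever Kraft's inequality holds, the data structure represents a
  prefix code with exactly these lengths, in which we can encode and decode
  in $O(1)$ worst-case time. The code depends only on the sequence of
  updates, and the space is $O(nw)$ words.
\end{lemma}

\begin{proof}
  Let $W_\ell$ be the number of items of length $\ell$. We store $W$ and
  $P(W)$. As in~\cite{GN09}, the items of length $\ell$ are numbered from $0$
  to $W_\ell-1$, an array maps each item to its length and number, and a
  matrix stores the inverse map. An item that takes length $\ell$ gets the
  next free number. When an item gives up length $\ell$, the last item of
  that length inherits its number. The matrix needs no initialization.

  We divide the updates into epochs of $d=w^{O(1)}$ updates. During an epoch
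  we have $W=A+V$, where $A\ge0$ is fixed and $0\le V_\ell\le4d$. We store
  $A$ and the numbers $P_\ell(A)$ in arrays, store those $P_\ell(A)$ with
  $A_\ell>0$ by Lemma~\ref{lem:fusion}, and store $V$ by
  Lemma~\ref{lem:small}. Each change to $W$ is applied to $V$. We use the
  code of Lemma~\ref{lem:two}: the item with length $\ell$ and number $c$ has
  the complemented codeword number $c$ for $A$ if $c<A_\ell$, and codeword
  number $c-A_\ell$ for $V$ otherwise. To decode $x$, we locate it in $V$ if
  $x<P(V)$, and otherwise locate its bitwise complement in $A$. All of this
  takes $O(1)$ time.

  In the first epoch $A=0$. During each epoch we prepare the vectors $A'$ and
  $V'$ for the next one in a second copy of these structures. We clear that
  copy and then, for each $\ell$ in turn, set $A'_\ell=\max\{0,W_\ell-2d\}$
  and $V'_\ell=W_\ell-A'_\ell$, using the current value of $W_\ell$. From
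  that moment on, changes to $W_\ell$ are applied to $V'_\ell$ as well. At
  most $2d$ updates occur before the next epoch ends, and each changes
  $W_\ell$ by at most $1$, so $V'_\ell$ stays in $[0,4d]$. Finally, we
  compute the $P_\ell(A')$ and build their predecessor structure. The
  preparation takes $w^{O(1)}$ time, so for a suitable $d$ we can complete it
  with $O(1)$ work per update. The two copies exchange roles when the epoch
  ends. \qed
\end{proof}

\section{Algorithm}\label{sec:algorithm}

For $x>0$, let $\dn{x}=2^{\lfloor\log x\rfloor}$, so $x/2<\dn{x}\le x$. The
\emph{weight} of a codeword of length $\ell$ is $2^{-\ell}$; a Shannon code
gives weight $\dn{p}$ to a character with probability $p$. Let $c_a(t)$ be
the frequency of $a$ in $s[1..t]$, let $k_t$ be the number of distinct
characters in $s[1..t]$, and let $k=k_m$.

Following Gagie~\cite{Gag07}, we keep the characters seen so far in a queue
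and revise the weights of only two of them per step. After processing $s[t]$,
we increment its frequency, append it to the queue if it is new, and
\emph{refresh} it. We then refresh the character at the front of the queue
and move that character to the back. Refreshing $a$ at time $t$ means setting
$u_a=t$ and $v_a=t+3k_t$ and giving $a$ the three weights
\[
  \alpha_a=\dn{\frac{4c_a(t)}{3v_a}},\qquad
  \beta_a=\dn{\frac{c_a(t)+1}{u_a+1}},\qquad
  \gamma_a=\dn{\frac{c_a(t)}{v_a}}.
\]
We call these its \emph{bold}, \emph{fair} and \emph{safe} weights,
respectively. Since $a$ is refreshed whenever it occurs, the frequency used
in its weights is always current.

As usual, an unseen character is written as an escape codeword followed by
its $\lceil\log n\rceil$-bit index. We let the weight of the escape grow with
the number of new characters, much as in method C of PPM~\cite{Mof90}, but we
restart the count whenever the position doubles. \emph{Phase} $j$ consists of
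the positions $i$ with $2^j\le i<2^{j+1}$. Let $g_i$ be the number of
positions before $i$, in the same phase as $i$, that hold the first
occurrence in $s$ of some character. At position $i$ the escape has weight
\[
  \eps_i=\dn{\frac{g_i+1}{4i}}
\]
in all three assignments. An assignment is \emph{feasible} if its weights,
including $\eps_i$, sum to at most $1$. We encode $s[i]$ with the bold
weights if they are feasible, otherwise with the fair weights if they are
feasible, and otherwise with the safe weights.

\begin{lemma}\label{lem:algorithm}
  When we are about to encode position $i=t+1\ge2$, we have
  $\eps_i\le k_t/(4i)$, and each character $a$ in $s[1..t]$ satisfies
  \begin{equation}\label{eq:clocks}
    t-k_t<u_a\le t\qquad\mbox{and}\qquad i\le t+k_t\le v_a\le t+3k_t\le4t\,.
  \end{equation}
  The safe weights are always feasible, and $\alpha_a,\beta_a\ge\gamma_a$.
  Encoding or decoding a character takes $O(1)$ worst-case time.
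\end{lemma}

\begin{proof}
  Position $1$ holds a first occurrence and is not in the phase of $i$, so
  $g_i+1\le k_t$. Let $u=u_a$. After step $u$ the queue held $k_u$
  characters, so $a$ is refreshed again by step $u+k_u$. Hence $t-u<k_u$ and
  $k_t\le k_u+(t-u)<2k_u$, which give~\eqref{eq:clocks}. It follows that
  $\beta_a\ge\gamma_a$, and clearly $\alpha_a\ge\gamma_a$. Moreover,
  \[
    \sum_a\gamma_a\le\frac{t}{t+k_t}\le1-\frac{k_t}{2t}\le1-\eps_i\,.
  \]
  At position $1$ there is only the escape, and all three assignments are
  feasible.

  Every weight lies between $2^{-B}$ and $1$ and can be computed in $O(1)$
  time. We keep each assignment in an instance of Lemma~\ref{lem:dynamic},
  with the escape as item $0$. Each instance receives at most three updates
  per character. The decoder performs the same updates and feasibility tests
  as the encoder, so it uses the same code. \qed
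\end{proof}

Together with Lemmas~\ref{lem:first} and~\ref{lem:sum} of the next section,
this gives our main result.

\begin{theorem}\label{thm:main}
  There is an adaptive prefix coder that takes $O(1)$ worst-case time to
  encode or decode a character and that, knowing neither $m$ nor $k$, stores
  every string of length $m$ with $k$ distinct characters in at most
  \[
    (H+1)m+k\log\frac nk+k\log\min\left\{k,\ \log\frac{2m}k\right\}+O(k)
  \]
  bits.
\end{theorem}

\section{Encoding length}\label{sec:length}

For a positive vector $q$ indexed by the characters in $s[1..t]$, let
$|q|=\sum_aq_a$ and
\[
  \Lambda_t(q)=\sum_ac_a(t)\log\frac1{q_a}+t\,(|q|-1)\log e\,.
\]
We do not require $|q|\le1$. Let $F_t=\sum_ac_a(t)\log(t/c_a(t))$, so
$F_m=Hm$. With $\phi(x)=x\ln x-x+1$ we have
\begin{equation}\label{eq:divergence}
  \Lambda_t(q)-F_t=\log e\cdot\sum_a tq_a\,
     \phi\!\left(\frac{c_a(t)}{tq_a}\right),
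  \qquad 0\le\phi(x)\le(x-1)^2\,.
\end{equation}
Thus $F_t$ is the minimum of $\Lambda_t$, attained at $q_a=c_a(t)/t$. Let
$G_t\ge F_t$ be the minimum of $\Lambda_t$ over vectors whose entries are
integer powers of $2$, and let $F_0=G_0=0$. The difference $G_t-F_t$ measures
how far the relative frequencies are from being powers of $2$.

The idea of the analysis is as follows. With the bold or fair weights we
generally pay at most one bit more than the increase in $F$. We resort to the
safe weights only when $G_t-F_t=O(k)$, and then we can compare our cost with
the increase in $G$ instead.

Let $\ell_i$ be the number of bits written for $s[i]$. Let
$\nu_i=\log(n/(g_i+1))$ if position $i$ holds a first occurrence, and
$\nu_i=0$ otherwise. The \emph{excess} at position $i$ is
\[
  X_i=\ell_i-1-\nu_i-(F_i-F_{i-1})\,.
\]
The encoding has exactly $(H+1)m+\sum_i\nu_i+\sum_iX_i$ bits. We bound the
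two sums separately.

\begin{lemma}\label{lem:first}
  $\sum_i\nu_i\le\rho(k)+O(k)$.
\end{lemma}

\begin{proof}
  Let $N_j\le2^j$ be the number of first occurrences in phase $j$, so
  $\sum_jN_j=k$. Since $N!\ge(N/e)^N$,
  \[
    \sum_i\nu_i=k\log n-\sum_j\log(N_j!)
      \le k\log\frac{en}k+\sum_{j:N_j>0}N_j\log\frac k{N_j}\,.
  \]
  The last sum is at most $k\log k$. For a second bound, let
  $J=\lfloor\log k\rfloor$ and $\mu=\log(2m/k)$. At most $2\mu$ phases of $s$
  have $j\ge J$. Put $\pi_j=1/(4\mu)$ for those phases and $\pi_j=2^{j-J-1}$
  for $j<J$. Then $\sum_j\pi_j\le1$, so by Gibbs' inequality the last sum is
  also at most
  \[
    \sum_jN_j\log\frac1{\pi_j}\le k\log(4\mu)+\sum_{j<J}2^j(J+1-j)
      \le k\log\mu+5k\,.
  \]
  The smaller of the two bounds gives the claim. \qed
\end{proof}

Doubling $q_a$ changes $\Lambda_i(q)$ by $iq_a\log e-c_a(i)$. Therefore $G_i$
is attained by the vector $q^i$ with
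\[
  q^i_a=\dn{(2\ln2)\,c_a(i)/i}.
\]
Let $\delta_i=(1-|q^i|)\log e$, which may be negative.

\begin{lemma}\label{lem:potential}
  Let $a=s[i]$ and $c=c_a(i-1)$. Then
  \begin{align}
    F_i-F_{i-1}&\ge\log\frac i{c+1}\,,\label{eq:dF}\\
    G_i-G_{i-1}&\ge\log\frac1{q^i_a}-\delta_i\ge\log\frac i{c+1}-1\,,
      \label{eq:dG}\\
    \delta_i&\le\sqrt{3(G_i-F_i)/i}\,.\label{eq:delta}
  \end{align}
\end{lemma}

\begin{proof}
  If $q$ is indexed by the characters in $s[1..i]$ and $q'$ is its
  restriction to those in $s[1..i-1]$, then $|q'|\le|q|$ and so
  \[
    \Lambda_i(q)-\Lambda_{i-1}(q')\ge\log(1/q_a)+(|q|-1)\log e\,.
  \]
  Taking $q$ to be the vector that attains $F_i$ gives~\eqref{eq:dF}, and
  taking $q=q^i$ gives the first inequality in~\eqref{eq:dG}. The second
  holds because $\log(2\ln2)<1/2$, and because $|q^i|>\ln2$ implies
  $\delta_i<\log e-1<1/2$.

  For~\eqref{eq:delta} we may assume $Q=|q^i|<1$. Then
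  \[
    G_i-F_i\ge\Lambda_i(q^i)-\Lambda_i(q^i/Q)=i\,(Q-1-\ln Q)\log e
      \ge\frac{i\,(1-Q)^2\log e}2\,,
  \]
  and the last expression is $i\delta_i^2/(2\log e)\ge i\delta_i^2/3$. \qed
\end{proof}

The next lemma says what we learn when an assignment is rejected.

\begin{lemma}\label{lem:infeasible}
  \textup{(a)} If the bold weights are infeasible at position $i$, then
  $\delta_i\le g_i/i$.
  \textup{(b)} If the fair weights are infeasible at a position $i>3k$, then
  $G_{i-1}-F_{i-1}\le10k$.
\end{lemma}

\begin{proof}
  (a) We have $|\alpha|>1-\eps_i$. Since $4/3<2\ln2$ and $v_a\ge i$, we have
  $\alpha_a\le q^i_a$ for each $a$ in $s[1..i-1]$, so $|q^i|\ge|\alpha|$. If
  $g_i\ge1$, then $\delta_i\le\eps_i\log e\le(g_i/(2i))\log e\le g_i/i$. If
  $g_i=0$, then $v_a\le4i$ implies $\alpha_a\ge\eps_i$ for each $a$. All
  weights are powers of $2$, so both $|\alpha|$ and $1$ are multiples of
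  $\eps_i$. Hence $|\alpha|\ge1$ and $\delta_i\le0$.

  (b) Let $t=i-1\ge3k$ and $D_a=t\beta_a-c_a(t)$. Since $|\beta|>1-\eps_i$,
  we have $\sum_aD_a>-t\eps_i\ge-k/4$. By~\eqref{eq:clocks}, $D_a$ is at most
  the positive number $t(c_a(t)+1)/(t-k)-c_a(t)$, so the positive $D_a$ sum
  to at most
  \[
    \frac{t(t+k)}{t-k}-t=\frac{2kt}{t-k}\le3k\,.
  \]
  It follows that $\sum_a|D_a|\le6k+k/4$. Furthermore,
  $\beta_a>(c_a(t)+1)/(2(t+1))\ge c_a(t)/(2t)$. Thus $x=c_a(t)/(t\beta_a)$
  lies in $(0,2)$, where $\phi(x)\le|x-1|$. By~\eqref{eq:divergence},
  \[
    G_t-F_t\le\Lambda_t(\beta)-F_t\le\log e\cdot\sum_a|D_a|\le10k\,,
  \]
  as claimed. \qed
\end{proof}

We call position $i$ \emph{regular} if $i>27k$ and $s[i]$ occurs at least $9$
times in $s[1..i-1]$. At most $36k$ positions are irregular. We define a
bounded potential and an amortized excess by
\[
  \psi_t=\min\{G_t-F_t,\ 11k\}\qquad\mbox{and}\qquad
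  Y_i=X_i-(\psi_i-\psi_{i-1})\,.
\]
These definitions use the final value $k$, but only in the analysis.

\begin{lemma}\label{lem:step}
  Let $a=s[i]$ and $c=c_a(i-1)$.
  \begin{enumerate}
  \item If $i$ is irregular, then $X_i\le3$ and $Y_i\le4$.
  \item If $i$ is regular and the bold weights are used, then $X_i\le-1/10$
    and $Y_i\le6\sqrt{k/i}$.
  \item If $i$ is regular and the bold weights are not used, then
    $X_i\le\log(1+1/c)+\log(1+3k/i)$ and $Y_i\le g_i/i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Phi_t=F_t+\psi_t=\min\{G_t,F_t+11k\}$, so that
  $Y_i=\ell_i-1-\nu_i-(\Phi_i-\Phi_{i-1})$.

  If $c=0$, then $\ell_i\le\log(4i/(g_i+1))+\log n+2$. If $c\ge1$, then
  $\ell_i\le\log(1/\gamma_a)\le\log(4i/c)+1$. In both cases
  $\ell_i-\nu_i\le\log(i/(c+1))+4$. The increase in $\Phi$ is at least the
  smaller of the increases in $F$ and $G$, so the first claim follows
  from~\eqref{eq:dF} and~\eqref{eq:dG}.

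  Now let $i$ be regular. Then $\nu_i=0$ and $v_a\le i+3k\le10i/9$, so
  \begin{equation}\label{eq:regular}
    \frac c{v_a}\ge0.81\cdot\frac{c+1}i\,.
  \end{equation}
  By~\eqref{eq:dF}, if $a$ is encoded with weight $\dn{p}$, then
  $X_i\le\log((c+1)/(ip))$. For the bold weights, \eqref{eq:regular} gives
  $X_i\le-\log1.08<-1/10$. For the fair weights, $u_a+1\le i$ gives
  $X_i\le0$. For the safe weights we get
  $X_i\le\log(1+1/c)+\log(1+3k/i)<1$. This proves the bounds on $X_i$.

  Suppose $\psi_i=11k$. If the bold or fair weights are used, then
  $Y_i\le X_i\le0$. If the safe weights are used, then the fair ones are
  infeasible, so $\psi_{i-1}\le10k$ by Lemma~\ref{lem:infeasible}(b) and
  $Y_i\le1-k\le0$.

  Suppose instead that $\psi_i<11k$. Then $\Phi_i=G_i$, while
  $\Phi_{i-1}\le G_{i-1}$. Since $0.81>\ln2$, \eqref{eq:regular} shows that
  $\gamma_a\ge q^i_a/2$. Whichever weights are used, we therefore have
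  $\ell_i-1\le\log(1/q^i_a)$, and so $Y_i\le\delta_i$ by~\eqref{eq:dG}.
  By~\eqref{eq:delta}, $\delta_i\le\sqrt{33k/i}\le6\sqrt{k/i}$. If the bold
  weights are not used, then $\delta_i\le g_i/i$ by
  Lemma~\ref{lem:infeasible}(a). \qed
\end{proof}

We could not afford to sum $6\sqrt{k/i}$ over all positions. However, each
regular use of the bold weights also saves a tenth of a bit, so there can be
only a few such uses while the total excess remains positive.

\begin{lemma}\label{lem:sum}
  $\sum_{i=1}^mX_i\le O(k)$.
\end{lemma}

\begin{proof}
  Let $S_t=\sum_{i\le t}X_i$ and let $t_0\in[0,m]$ be the last index with
  $S_{t_0}\le0$. Let $I$ be the set of regular positions after $t_0$ at which
  the bold weights are used.

  Fix $t\in I$ and add up the bounds on $X_i$ from Lemma~\ref{lem:step} for
  $t_0<i\le t$. The terms $\log(1+1/c)$ telescope for each character, so by
  concavity they contribute at most $\sum_a\log(1+c_a(t))\le k\log(1+t/k)$.
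  The terms $\log(1+3k/i)$ contribute at most
  $3k\log e\cdot\sum_{k<i\le t}1/i\le3k\log(t/k)$. Hence
  \[
    0<S_t-S_{t_0}\le108k+4k\log\frac{2t}k-\frac{|I\cap[1,t]|}{10}\,.
  \]
  It follows that $I$ has $O((j+1)k)$ elements in $[2^jk,2^{j+1}k)$ for each
  $j\ge0$, and so
  \[
    \sum_{i\in I}\sqrt{k/i}=O\Big(k\sum_{j\ge0}(j+1)2^{-j/2}\Big)=O(k)\,.
  \]
  Within phase $j$ we have $g_i\le N_j$ and $\sum_i1/i\le1$, where $N_j$ is
  as in Lemma~\ref{lem:first}. Thus $\sum_{i=1}^mg_i/i\le k$. The bounds on
  $Y_i$ from Lemma~\ref{lem:step} now give
  \[
    S_m\le S_m-S_{t_0}=\psi_m-\psi_{t_0}+\sum_{i>t_0}Y_i
      \le11k+4\cdot36k+k+6\sum_{i\in I}\sqrt{k/i}=O(k)\,.
  \]
  This proves the lemma, and with it Theorem~\ref{thm:main}. \qed
\end{proof}

\section{Lower bound}\label{sec:lower}

The adversary of Gagie and Nekrich~\cite{GN09}, which extends an argument of
Vitter~\cite{Vit87}, takes an alphabet of size $2^\ell+1$ and always chooses
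a character whose codeword is longer than $\ell$ bits. Our adversary has an
unbalanced code-tree in mind, and decides only gradually which characters
label its leaves. If the coder saves room for the unlabelled leaves, the
adversary leaves that room unused. Otherwise, it labels the next leaf with an
unseen character whose codeword is long.

\begin{theorem}\label{thm:lower}
  Let $n\ge2$ and $1\le k\le\min\{n,m\}$. For every adaptive prefix coder,
  even one that knows $m$ and $k$, there is a string of length $m$ with at
  most $k$ distinct characters (exactly $k$ if $k<n$) on which the coder uses
  at least $(H+1)m+\rho(k)-10k$ bits.
\end{theorem}

\begin{proof}
  Assume first that $k<n$. Let
  \[
    L=\min\left\{k,\ \left\lceil\tfrac12\log(2m/k)\right\rceil\right\},
    \qquad r=k/L\,,\qquad y=m/r\,.
  \]
  Take a binary tree with $L$ leaves at depths $1,2,\dots,L-1,L-1$ (a single
  node if $L=1$). Replace each leaf with a balanced full binary subtree
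  having $\lfloor r\rfloor$ or $\lceil r\rceil$ leaves, so that there are $k$
  leaves in all. Each subtree has height at most
  $\lceil\log r\rceil\le\log(2r)$. Let $\lambda_1,\dots,\lambda_k$ be the
  depths of the leaves, listed subtree by subtree starting from the
  shallowest, and let $R_j=\sum_{h=j}^k2^{-\lambda_h}$. Then $R_1=1$ and
  $R_{k+1}=0$. If leaf $j$ lies in a subtree rooted at depth $d\le L-1$, then
  $R_j\le2^{1-d}$ and $2^{-\lambda_j}\ge2^{-d}/(2r)$. Since
  $2^L\le\sqrt{8m/k}\le\sqrt{8y}$, we obtain
  \begin{equation}\label{eq:tree}
    R_j\le4r\,2^{-\lambda_j}\qquad\mbox{and}\qquad
    m2^{-\lambda_j}\ge y2^{-L}\ge\sqrt{y/8}\,.
  \end{equation}

  Suppose the distinct characters used so far are $a_1,\dots,a_{j-1}$, in
  order of first occurrence. The adversary looks at the current code and
  follows the first applicable rule.
  \begin{enumerate}
  \item If exactly $k-j+1$ positions remain, counting the current one, then
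    choose as $a_j$ an unused character with a longest codeword. We call
    $a_j$ \emph{late}.
  \item If some $a_h$ with $h<j$ has a codeword of length at least
    $\lambda_h+1$, then choose it.
  \item Otherwise, choose as $a_j$ an unused character with a longest
    codeword. We call $a_j$ \emph{early}.
  \end{enumerate}
  When the third rule applies, Kraft's inequality shows that the codewords of
  the $n-j+1$ unused characters have total weight at most $R_j$. Because
  $k<n$ and $R_{k+1}=0$, this cannot happen with $j=k+1$. Once the first rule
  applies, it applies until the end. Hence $s$ has exactly $k$ distinct
  characters, and each late character occurs once.

  Let $b_j$ be the number of bits written for the first occurrence of $a_j$.
  Put $q_{a_j}=2^{-\lambda_j}$ if $a_j$ is early and $q_{a_j}=1/m$ if it is
  late, so that $|q|-1=\sum_{a_j\text{ late}}(1/m-2^{-\lambda_j})$.
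  By~\eqref{eq:divergence}, $Hm\le\Lambda_m(q)$. Every repetition of a
  character $a$ comes from the second rule, and costs at least
  $\log(1/q_a)+1$ bits. Therefore the length of the encoding, minus $(H+1)m$,
  is at least
  \[
    \sum_{a_j\text{ early}}(b_j-1-\lambda_j)
    +\sum_{a_j\text{ late}}\left(b_j-1-\log m+(m2^{-\lambda_j}-1)\log e\right).
  \]

  We claim the term for $a_j$ is at least $\log((n-j+1)/r)-6$. If $a_j$ is
  early, then $b_j\ge\log((n-j+1)/R_j)$ and the claim follows
  from~\eqref{eq:tree}. If $a_j$ is late, then $b_j\ge\log(n-j+1)$. Applying
  $z\ge1+\ln z$ with $z=\sqrt{y/32}$ gives $\sqrt{y/8}\ge2+\ln(y/32)$, so
  by~\eqref{eq:tree} we have $(m2^{-\lambda_j}-1)\log e\ge\log(m/r)-5$, and
  the claim follows again.

  Since $\prod_{j=1}^k(n-j+1)\ge(n!)^{k/n}\ge(n/e)^k$ and
  $2L\ge\min\{k,\log(2m/k)\}$, the terms sum to at least
  \[
    k\log\frac nk+k\log L-(6+\log e)k\ge\rho(k)-9k\,.
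  \]
  Finally, if $k=n$, we use the string constructed for $n-1$ distinct
  characters. This is enough because
  $\rho(n-1)\ge(n-1)\log\min\{n,\log(2m/n)\}\ge\rho(n)-n$. \qed
\end{proof}

Let $E(n,m)$ be the least number such that some adaptive prefix coder stores
every string of length $m$, over an alphabet of size $n$, in at most
$(H+1)m+E(n,m)$ bits.

\begin{corollary}\label{cor:minimax}
  For all $n\ge2$ and $m\ge1$,
  \[
    E(n,m)=
    \begin{cases}
      n\log\min\{n,\log(2m/n)\}\pm O(n) & \mbox{if } n\le m,\\
      m\log(n/m)\pm O(m) & \mbox{if } n\ge m,
    \end{cases}
  \]
  and the coder of Theorem~\ref{thm:main} meets these bounds. A guarantee of
  $(H+1)m+o(m)$ bits is possible if and only if $n=o(m)$.
\end{corollary}

\begin{proof}
  Let $K=\min\{n,m\}$. In both cases the main term is $\rho(K)$, so the lower
  bound is Theorem~\ref{thm:lower}. For $k\le K$ we have
  $\log(2m/k)\le(1+\log(K/k))\log(2m/K)$, and hence
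  \[
    \rho(k)\le\rho(K)+k\log\frac Kk+k\log\left(1+\log\frac Kk\right)
      =\rho(K)+O(K)\,.
  \]
  The upper bound now follows from Theorem~\ref{thm:main}, and it is $o(m)$
  when $n=o(m)$. Conversely, if $K\ge2^{11}$ and $k=\lfloor K/2^{11}\rfloor$,
  then Theorem~\ref{thm:lower} gives $E(n,m)\ge\rho(k)-10k\ge k$. This is
  $o(m)$ only if $n=o(m)$. \qed
\end{proof}

\end{document}
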